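\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\ftors}{ftors}
\DeclareMathOperator{\stors}{stors}

\title{Order dimension of posets of torsion classes\\ for special biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The support $\tau$-tilting poset of an algebra with $n$ simple modules has order dimension at least $n$, and it was recently discovered that the inequality can be strict. We prove that the dimension is at most $2n$ for every special biserial algebra, and that the constant $2$ is optimal, already for gentle algebras. The dimension is exactly $n$ when the algebra is representation-finite or domestic, which determines the dimension of all finite non-kissing lattices. For string algebras without nonzero oriented cycles, we characterize by a $2$-satisfiability condition when the lattice of torsion classes generated by strings has dimension $n$. This condition fails for a finite lattice with $n=5$.
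\end{abstract}

\section{Introduction}

The order dimension of a poset is the number of coordinates needed to express its order as componentwise comparison. Flath~\cite{Fla} proved that the weak order on $\mathfrak S_{n+1}$ has dimension $n$, and Reading~\cite{Rea} proved that dimension equals rank for all classical Coxeter groups. Segovia~\cite{Seg} asked the analogous question for lattices obtained by orienting the graph of a polytope. Poliakova~\cite{PolRank} showed that equality fails in types $H_4$ and $E_6$. She then asked, for posets of regions, which conditions force equality and how large the dimension can be in terms of the rank.

Both questions make sense for the support $\tau$-tilting poset of an algebra with $n$ simple modules, whose Hasse diagram is $n$-regular~\cite{AIR}. These posets include the simply-laced weak orders~\cite{Miz}, and the non-kissing lattices of gentle algebras~\cite{PPP,BDMTY}. The closest earlier results concern finite lattices with extra structure. Segovia~\cite{Seg} expressed the dimension of an extremal semidistributive lattice as a chromatic number, and computed it for some lattices of torsion classes. Berggren and Chenevi\`ere~\cite{BC} gave cubical coordinates for framing lattices, one for each left corner of an acyclic framed graph.

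In this article, we address the two questions for special biserial algebras; we make no claim about hyperplane arrangements. Strings of such an algebra have no preferred left end, and we introduce \textbf{selections} to choose the ends from which they are read. Two selections always suffice, so the dimension is at most $2n$ (Theorem~\ref{thm:upper}). A single \textbf{covering selection} gives dimension $n$, and one exists whenever there are finitely many bands (Corollary~\ref{cor:domestic}). Under a stronger condition, our coordinates are cubical (Proposition~\ref{prop:cubical}).

Conversely, we obtain lower bounds from \textbf{orthogonal bricks}. For string algebras without nonzero oriented cycles, a covering selection is necessary for the lattice of torsion classes generated by strings to have dimension $n$ (Theorem~\ref{thm:criterion}). We also build gentle algebras whose support $\tau$-tilting posets have dimension $(2-o(1))n$ (Theorem~\ref{thm:sharp}).

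Lexicographic coordinates of the kind we use appear in~\cite{Rea,PolCubic,BC}, and the choice of enough left and right coordinates is treated as a covering problem for higher Bruhat orders in~\cite{PolBruhat}. Our order on strings is a variant of the classical one from~\cite{BR}. The difference is that we choose the direct and the inverse first letter at a vertex independently, which lets us handle arbitrary relations.

\section{Preliminaries on strings and torsion classes}

We refer to~\cite{BR} for string algebras and to~\cite{AIR,DIRRT} for torsion classes. Throughout, $A=kQ/I$, where $k$ is an algebraically closed field, $Q$ is a finite quiver with $n$ vertices and $I$ is an admissible ideal. Modules are finite-dimensional representations, paths are composed from left to right, and $S_i$ and $P_i$ are the simple and the projective module at vertex $i$. The \textbf{dimension} $\dim P$ of a poset is the least number of chains whose product contains $P$ as an induced subposet.

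The algebra $A$ is \textbf{special biserial} if each vertex has at most two incoming and at most two outgoing arrows, and each arrow $\beta$ admits at most one arrow $\alpha$ with $\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\beta\gamma\notin I$. It is a \textbf{string algebra} if moreover $I$ is generated by paths. A string algebra is \textbf{gentle} if $I$ is generated by paths of length two, with each arrow starting at most one of them and ending at most one of them.

For $A$ special biserial, let $J$ be the sum of the socles of those $P_i$ which are injective and not uniserial. Then $\overline A=A/J$ is a string algebra on the same quiver, and every indecomposable $A$-module other than these $P_i$ is an $\overline A$-module~\cite{WW}.

Let $A$ be a string algebra. A \textbf{letter} is an arrow $\alpha$, called \textbf{direct}, or its formal inverse $\alpha^{-1}$, called \textbf{inverse}. A \textbf{string} is a walk $w=\ell_1\cdots\ell_r$ with no factor $\ell\ell^{-1}$, such that neither $w$ nor $w^{-1}$ contains a path of $I$. There is also a trivial string $e_i$ at each vertex. The \textbf{string module} $M(w)$ has a basis $x_0,\dots,x_r$. If $\ell_j=\alpha$ then $\alpha$ sends $x_{j-1}$ to $x_j$, and if $\ell_j=\alpha^{-1}$ then it sends $x_j$ to $x_{j-1}$. We have $M(v)\cong M(w)$ exactly when $v=w^{\pm1}$.

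A \textbf{band} is a nontrivial closed string which is not a proper power, and all of whose powers are strings. Every indecomposable module is a string module or a band module, and band modules satisfy $\tau X\cong X$~\cite{BR}. A special biserial algebra $A$ is \textbf{domestic} if $\overline A$ has finitely many bands. This includes the representation-finite case, where there are none.

An occurrence of a factor in a string, possibly trivial, is a \textbf{top factor} if no arrow of the string points into it from outside. It is a \textbf{bottom factor} if no arrow of the string points out of it.

\begin{proposition}[\cite{CB}]\label{prop:graph}
The space $\Hom(M(v),M(w))$ has a basis of \textbf{graph maps}, indexed by the identifications, up to inversion, of a top factor of $v$ with a bottom factor of $w$. A graph map matches the basis vectors of the two factors and kills the other basis vectors.
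\end{proposition}

A \textbf{brick} is a module with endomorphism ring $k$. By Proposition~\ref{prop:graph}, a string which visits no vertex twice gives a brick.

A \textbf{torsion class} $T$ is a class of modules closed under quotients and extensions. We write $T^\perp$ for the modules receiving no nonzero map from $T$, and ${}^\perp X$ for the modules with no nonzero map to $X$. Each module $X$ has a unique submodule $t_TX\in T$ with $X/t_TX\in T^\perp$. It is functorial in $X$ and increases with $T$. We denote by $\tors A$ the lattice of torsion classes, and by $\ftors A$ the subposet of functorially finite ones.

The elements of $\ftors A$ are the torsion classes of the form $\Fac X$, and $X$ can be chosen \textbf{$\tau$-rigid}, meaning $\Hom(X,\tau X)=0$. For every $\tau$-rigid $X$, both $\Fac X$ and ${}^\perp(\tau X)$ belong to $\ftors A$. The poset $\ftors A$ is isomorphic to the support $\tau$-tilting poset~\cite{AIR}. If $A$ has finitely many bricks, then $\tors A=\ftors A$ and this lattice is finite~\cite{DIJ}.

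For a string algebra, let $\stors A$ be the lattice of torsion classes generated by string modules; see~\cite{CD} for the gentle case. Since band modules are not $\tau$-rigid,
\[
\ftors A\subseteq\stors A\subseteq\tors A.
\]

\begin{lemma}\label{lem:witness}
Let $A$ be a string algebra and $T,T'\in\stors A$.
\begin{enumerate}
\item For every string $w$, the submodule $t_TM(w)$ is spanned by basis vectors.
\item If $T\not\subseteq T'$, then $T\cap T'^\perp$ contains a string module which is a brick.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be maximal among the submodules of $M(w)$ which lie in $T$ and are spanned by basis vectors. Then $M(w)/N$ is a direct sum of string modules. If it is not in $T^\perp$, one of its summands receives a graph map from a string module in $T$. The preimage in $M(w)$ of the image of this map contradicts maximality. Hence $N=t_TM(w)$.

If $T\not\subseteq T'$, pick $M(w)\in T\setminus T'$. By the first part, $M(w)/t_{T'}M(w)$ is a nonzero sum of string modules in $T\cap T'^\perp$. Let $v$ be a shortest string with $M(v)\in T\cap T'^\perp$. The image of a graph endomorphism of $M(v)$ is a string module in $T\cap T'^\perp$, so it is all of $M(v)$. As no nontrivial string equals its inverse, this endomorphism is the identity.
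\end{proof}

\begin{example}\label{ex:weak}
Take the quiver $1\rightleftarrows2\rightleftarrows\cdots\rightleftarrows n$, with all $2$-cycles as relations. The lattice of torsion classes of this string algebra is the weak order on $\mathfrak S_{n+1}$~\cite{BCZ}.
\end{example}

\section{Selections and coordinates}

Two distinct letters are \textbf{opposite} if they start at the same vertex and are both direct or both inverse. Each letter has at most one opposite.

\begin{definition}
A \textbf{selection} of a string algebra $A$ is a set $\Sigma$ of letters, no two of which are opposite. The \textbf{end graph} $\Gamma(A)$ has the letters as vertices. It has an edge $\{\alpha_1,\alpha_r^{-1}\}$ for each path $\alpha_1\cdots\alpha_r\notin I$ whose two endpoints are distinct. A selection is \textbf{covering} if it meets every edge of $\Gamma(A)$.
\end{definition}

The existence of a covering selection is an instance of $2$-satisfiability, so it can be tested in time linear in the size of $\Gamma(A)$~\cite{APT}.

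\begin{theorem}\label{thm:upper}
Let $A$ be a special biserial algebra with $n$ simple modules. Then
\[
n\le\dim\ftors A\le 2n,
\]
and $\dim\ftors A=n$ if $\overline A$ has a covering selection. If $A$ is a string algebra, the same statements hold for $\stors A$.
\end{theorem}

To prove Theorem~\ref{thm:upper}, we attach $n$ coordinates to each selection $\Sigma$ of a string algebra. Let $H_i(\Sigma)$ consist of $e_i$ and of all strings which start at $i$ with a letter of $\Sigma$. This set is closed under taking prefixes. Within it, every string can be extended by at most one direct letter and by at most one inverse letter. For $e_i$ this holds because $\Sigma$ is a selection, and for the other strings because the algebra is special biserial.

We can therefore order $H_i(\Sigma)$ totally. We compare two strings by what follows their longest common prefix, with the convention
\[
\text{direct letter}\;<\;\text{end of the string}\;<\;\text{inverse letter}.
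\]

\begin{definition}
The \textbf{coordinate} of a torsion class $T$ at vertex $i$ is the set
\[
c_{\Sigma,i}(T)=\{w\in H_i(\Sigma) : x_0\in t_TM(w)\}.
\]
\end{definition}

\begin{lemma}\label{lem:coordinate}
The map $c_{\Sigma,i}$ is order-preserving, with values in the chain of upper sets of $H_i(\Sigma)$. If $w\in H_i(\Sigma)$ and $M(w)\in T\cap T'^\perp$, then $c_{\Sigma,i}(T)\supsetneq c_{\Sigma,i}(T')$.
\end{lemma}

\begin{proof}
If $v<w$, their longest common prefix is a top factor of $v$ and a bottom factor of $w$. The resulting map $M(v)\to M(w)$ sends $x_0$ to $x_0$. By functoriality of $t_T$, the set $c_{\Sigma,i}(T)$ is an upper set, and it increases with $T$. If $M(w)\in T\cap T'^\perp$, then $t_TM(w)=M(w)$ and $t_{T'}M(w)=0$, so $w\in c_{\Sigma,i}(T)\setminus c_{\Sigma,i}(T')$.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $w$ be a nontrivial string such that $M(w)$ is a brick. There are letters $a_1,b_1,\dots,a_s,b_s$ such that $w$ starts with $a_1$, $w^{-1}$ starts with $b_s$, each $\{a_j,b_j\}$ is an edge of $\Gamma(A)$, and $b_j$ is opposite to $a_{j+1}$ for $j<s$. In particular, a covering selection contains the first letter of $w$ or of $w^{-1}$.
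\end{lemma}

\begin{proof}
Cut $w=u_1\cdots u_s$ into maximal direct or inverse factors. Let $a_j$ and $b_j$ be the first letters of $u_j$ and $u_j^{-1}$. Then $b_j$ and $a_{j+1}$ are opposite. One endpoint of $u_j$ is a trivial top factor of $w$, and the other is a trivial bottom factor. They lie at distinct vertices, since otherwise they would give a graph endomorphism other than the identity. Hence $\{a_j,b_j\}$ is an edge.

If $\Sigma$ is covering and $a_1\notin\Sigma$, we obtain in turn $b_1\in\Sigma$, $a_2\notin\Sigma$, \dots, $b_s\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The lower bound $n$ is standard, and is included in Lemma~\ref{lem:color} below.

Suppose first that $A$ is a string algebra. In general, split the letters into two selections and take the $2n$ associated coordinates. If there is a covering selection, take only its $n$ coordinates. In both cases, for every brick $M(w)$, one of $w$ and $w^{-1}$ lies in a set $H_i(\Sigma)$ that we use; in the second case this is Lemma~\ref{lem:ends}. The coordinates are order-preserving. If $T\not\subseteq T'$ in $\stors A$, then Lemmas~\ref{lem:witness} and~\ref{lem:coordinate} give a coordinate which is strictly larger at $T$ than at $T'$. We thus have an order embedding of $\stors A$.

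Now let $A$ be special biserial. For $T=\Fac X$ in $\ftors A$, the $\overline A$-modules in $T$ form the torsion class $\overline T=\Fac(X/XJ)\in\ftors\overline A$. For each coordinate $c_{\Sigma,i}$ chosen for $\overline A$, add a top element $\infty$ to its chain and put
\[
\widehat c_{\Sigma,i}(T)=
\begin{cases}
\infty&\text{if }P_i\in T,\\
c_{\Sigma,i}(\overline T)&\text{otherwise.}
\end{cases}
\]
These maps are order-preserving. Suppose $T\not\subseteq T'$. If some $P_i$ lies in $T\setminus T'$, then $\widehat c_{\Sigma,i}(T)>\widehat c_{\Sigma,i}(T')$. Otherwise $\overline T\not\subseteq\overline{T'}$, so some $w$ in a chosen $H_i(\Sigma)$ satisfies $M(w)\in\overline T\cap\overline{T'}^{\perp}$. Since $P_i/P_iJ$ has a nonzero map to $M(w)$, we have $P_i\notin T'$. Lemma~\ref{lem:coordinate} again gives $\widehat c_{\Sigma,i}(T)>\widehat c_{\Sigma,i}(T')$.
\end{proof}

\begin{corollary}\label{cor:domestic}
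If $A$ is a domestic special biserial algebra, then $\dim\ftors A=n$. In particular, $\dim\tors A=n$ if $A$ is representation-finite.
\end{corollary}

\begin{proof}
Suppose that $\overline A$ has no covering selection. We may restrict attention to selections which contain every letter without an opposite, and exactly one letter of each opposite pair $\{a,\bar a\}$. View $a$ and $\bar a$ as complementary literals. An edge $\{a,b\}$ between two literals gives the implications $\bar a\Rightarrow b$ and $\bar b\Rightarrow a$. An unsatisfiable system of this kind has a literal $a$ with chains of implications from $\bar a$ to $a$ and from $a$ to $\bar a$~\cite{APT}.

The first chain consists of edges $\{a_j,b_j\}$ for $1\le j\le s$, with $a_1=b_s=a$ and $a_{j+1}=\bar b_j$. Choose a direct or inverse string $u_j$ starting with $a_j$, whose inverse starts with $b_j$. The product $u=u_1\cdots u_s$ changes direction without cancellation at each junction, so it is a string. Both $u$ and $u^{-1}$ start with $a$. Likewise, the second chain gives a string $v$ such that $v$ and $v^{-1}$ start with $\bar a$.

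For the same reason, every word $u^{\pm1}v\,u^{\pm1}v\cdots u^{\pm1}v$ is a string, and so are its powers. Since $u\ne u^{-1}$, there are $2^r$ such words with $r$ copies of $v$. They have the same length, so they are powers of $2^r$ different bands. As $r$ is arbitrary, $A$ is not domestic.
\end{proof}

The finite non-kissing lattices are the lattices of torsion classes of representation-finite gentle algebras~\cite{PPP,BDMTY,Pla}. By Corollary~\ref{cor:domestic}, the dimension of each of them is the number of vertices of the quiver.

We call a selection \textbf{alternating} if it contains exactly one letter of each opposite pair and exactly one letter of each edge of $\Gamma(A)$. Such a selection gives an order-embedding cubic realization in the sense of~\cite{PolCubic}.

\begin{proposition}\label{prop:cubical}
Let $A$ be a string algebra with finitely many bricks, and $\Sigma$ an alternating selection. Every covering relation of $\tors A$ changes exactly one of the $n$ coordinates $c_{\Sigma,i}$.
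\end{proposition}

\begin{proof}
Let $T'\lessdot T$. The class $T\cap T'^\perp$ contains a unique brick $B$, and equals the class $\Filt B$ of modules filtered by $B$~\cite{DIRRT}. It is closed under cokernels~\cite{Rin}. By Lemma~\ref{lem:witness}, we have $B=M(v)$ for a string $v$. By Lemma~\ref{lem:ends}, exactly one set $H_i(\Sigma)$ meets $\{v,v^{-1}\}$, and the corresponding coordinate changes by Lemma~\ref{lem:coordinate}.

Conversely, let $w\in c_{\Sigma,j}(T)\setminus c_{\Sigma,j}(T')$. By Lemma~\ref{lem:witness}, the module $t_TM(w)/t_{T'}M(w)$ is a sum of string modules in $T\cap T'^\perp$. The summand containing $x_0$ comes from a prefix of $w$. So there is a shortest $u\in H_j(\Sigma)$ with $M(u)\in\Filt B$.

Take a graph map $B\to M(u)$. Its image lies in $T\cap T'^\perp=\Filt B$, so it is injective. The image contains $x_0$, since otherwise a shorter prefix of $u$ would give a summand of the cokernel. The image is therefore a prefix of $u$, and by minimality it is all of $u$. Hence $u=v^{\pm1}$ and $j=i$.
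\end{proof}

\begin{example}
In Example~\ref{ex:weak}, the letters going from a vertex $i$ to $i+1$ form an alternating selection, and we recover the theorem of Flath. For a Nakayama algebra, the direct letters form an alternating selection.
\end{example}

\section{Orthogonal bricks and lower bounds}

Two bricks are \textbf{orthogonal} if there is no nonzero map between them in either direction. A coloring of a set of bricks is \textbf{proper} if orthogonal bricks receive different colors. The next lemma is the usual bound by alternating cycles of length two~\cite{FT}.

\begin{lemma}\label{lem:color}
The bricks $B$ for which $\Filt\Fac B$ and ${}^\perp B$ are functorially finite have a proper coloring with $\dim\ftors A$ colors. In particular, $\dim\ftors A\ge n$. If $A$ is a string algebra, the string bricks have a proper coloring with $\dim\stors A$ colors.
\end{lemma}

\begin{proof}
Let $T_B=\Filt\Fac B$ be the torsion class generated by $B$. In the first case, put $U_B={}^\perp B$. In the second, let $U_B$ be generated by the string modules in ${}^\perp B$. Then $T_B\not\subseteq U_B$. Given an embedding $(f_i)$ in a product of chains, color $B$ with an index $i$ such that $f_i(U_B)<f_i(T_B)$. Two orthogonal bricks $B,B'$ of color $i$ would give
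\[
f_i(U_B)<f_i(T_B)\le f_i(U_{B'})<f_i(T_{B'})\le f_i(U_B).
\]
Finally, the $n$ simple modules are pairwise orthogonal. The class $\Filt S_i$ is the module category of a quotient of $A$, and ${}^\perp S_i=\Fac\bigoplus_{j\ne i}P_j$, so both are functorially finite.
\end{proof}

We first prove a converse to the equality statement of Theorem~\ref{thm:upper}. As in the argument of~\cite{PolRank} for $E_6$, a fixed clique leaves only two possible colors for certain bricks.

\begin{theorem}\label{thm:criterion}
Let $A$ be a string algebra in which every oriented cycle belongs to $I$. Then $\dim\stors A=n$ if and only if $A$ has a covering selection.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:upper}. For the other, color the string bricks properly with $n$ colors, named so that $S_i$ has color $i$. A nontrivial path $p\notin I$ from $i$ to $j$ visits no vertex twice. So $M(p)$ is a brick, orthogonal to all simple modules except $S_i$ and $S_j$, and its color is $i$ or $j$. Put the first letter of $p$ in $\Sigma$ if the color is $i$, and the first letter of $p^{-1}$ otherwise. Then $\Sigma$ meets every edge of $\Gamma(A)$.

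Suppose $\Sigma$ contains two opposite direct letters at $i$. They start two paths $p$ and $p'$ of color $i$. The top factors of $p$ are its prefixes, and the bottom factors of $p'$ are its suffixes. The only suffix of $p'$ starting at $i$ is $p'$, which is not a prefix of $p$. Hence $\Hom(M(p),M(p'))=0$, and by symmetry these bricks are orthogonal, a contradiction. The case of inverse letters is dual, so $\Sigma$ is a selection.
\end{proof}

\begin{example}\label{ex:five}
Take vertices $0,1,1',2,2'$ and arrows
\begin{align*}
\gamma&:0\to1,&\beta&:1\to2,&\alpha&:2'\to1,&\delta&:2'\to2,\\
\gamma'&:0\to1',&\beta'&:1'\to2',&\alpha'&:2\to1',&\delta'&:2\to2'.
\end{align*}
Let $I$ be generated by all paths of length two except $\gamma\beta$ and $\gamma'\beta'$. A covering selection which omits $\gamma$ contains $\gamma^{-1}$ and $\beta^{-1}$. It then omits $\alpha^{-1}$ and $\delta^{-1}$, so it contains the opposite letters $\alpha$ and $\delta$. Thus a covering selection would contain $\gamma$, and by symmetry its opposite $\gamma'$. So there is none.

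Put $u=\gamma\beta\delta^{-1}\alpha\gamma^{-1}$, and let $u'$ be its primed version. Listing the letters which can follow each letter shows that every string is a factor of a word $u^{\pm1}u'^{\pm1}u^{\pm1}\cdots$. Each $u^{\pm1}$ contributes $S_2$ to the socle, and each $u'^{\pm1}$ contributes $S_2$ to the top. Hence no band module and no string of length at least $14$ gives a brick. The lattice $\tors A$ is therefore finite, with a $5$-regular Hasse diagram, and it has dimension at least $6$ by Theorem~\ref{thm:criterion}.
\end{example}

We now show that the upper bound of Theorem~\ref{thm:upper} is asymptotically attained.

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$, there is a gentle algebra $A$ with $\dim\ftors A\ge(2-\varepsilon)n$, where $n$ is the number of its simple modules.
\end{theorem}

Fix an even integer $m\ge4$, an integer $d\ge1$, and an involution $u\mapsto u^*$ of $[m]$ without fixed points. Let $E$ be the set of pairs $\{u,v\}$ with $v\ne u,u^*$, and order $E$ totally. Our quiver has a vertex $p_e$ for each $e\in E$. It also has vertices $q_{u,a}$ for $u\in[m]$ and $a\in[d+1]$, subject to the identifications $q_{u,a}=q_{u^*,d+2-a}$.

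For each $u\in[m]$, add a directed path with its own arrows, called the \textbf{thread} $u$. It visits the vertices $p_e$ with $u\in e$ in increasing order, and then $q_{u,1},\dots,q_{u,d+1}$. Let $I$ be generated by the paths of length two whose arrows lie on different threads. Every vertex lies on exactly two threads, so we obtain a gentle algebra $A_{m,d}$ with
\[
n=\tfrac12m(d+m-1).
\]

For $e=\{u,v\}\in E$ and $a,b\in[d]$, consider the string which goes from $q_{u,a}$ backwards along thread $u$ to $p_e$, and then along thread $v$ to $q_{v,b}$. We call its module the \textbf{fork} of \textbf{type} $e$, with \textbf{$u$-length} $a$ and \textbf{$v$-length} $b$. Threads $u$ and $v$ meet only at $p_e$, so forks are bricks. The top factors of a fork are the factors containing $p_e$. Its bottom factors are the whole string, and the terminal segments of the two arms which avoid $p_e$.

\begin{lemma}\label{lem:finite}
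For every fork $B$, the classes $\Filt\Fac B$ and ${}^\perp B$ are functorially finite.
\end{lemma}

\begin{proof}
With the above notation, $B$ has a minimal projective presentation $P\to P_{p_e}\to B$, where $P=P_{q_{u,a+1}}\oplus P_{q_{v,b+1}}$. Now $\tau B$ embeds in the sum of the injective modules at $q_{u,a+1}$ and $q_{v,b+1}$, and $B$ vanishes at both vertices. So $B$ is $\tau$-rigid and $\Filt\Fac B=\Fac B$ is functorially finite.

By~\cite{BR}, the string of $X=\tau^{-1}B$ is obtained by adding a hook at each end. At $q_{u,a}$, we add the inverse of the arrow $q_{u,a+1}\to q_{u,a}$ of thread $u^*$, followed by the rest of thread $u$. The other end is similar. None of the added vertices is in the support of $B$. So a top factor of $X$ supported in $B$ contains $p_e$, and omits the two ends of $B$ because arrows of the hooks point into them. Such a factor is not a bottom factor of $B$. Hence $\Hom(X,\tau X)=0$, and ${}^\perp B={}^\perp(\tau X)$ is functorially finite.
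\end{proof}

\begin{lemma}\label{lem:forks}
Let $B$ and $B'$ be forks of types $e$ and $e'$ with $\Hom(B,B')\ne0$. Then $e\cap e'\ne\varnothing$ and $e\ge e'$. For each $u\in e\cap e'$, the $u$-length of $B$ is at least that of $B'$.
\end{lemma}

\begin{proof}
Some bottom factor $w$ of $B'$ is a top factor of $B$, and so contains $p_e$. This vertex lies only on the threads in $e$, so $e\cap e'\ne\varnothing$. If $e=e'$, then $w$ is the whole string of $B'$, which gives both length inequalities. If $e\cap e'=\{u\}$, then $p_e$ comes after $p_{e'}$ on thread $u$, so $e>e'$. In this case $w$ contains the last arrow of the $u$-arm of $B'$, and this arrow must also occur in $B$.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $s,s'\le d$. In the grid of points $(a,b)\in[d]^2$, take the graphs of $s$ weakly increasing partial functions $b\mapsto a$ and of $s'$ weakly increasing partial functions $a\mapsto b$. At least $(d-s)(d-s')$ points lie on none of these graphs.
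\end{lemma}

\begin{proof}
We first show that, given $s\le h$ weakly increasing partial functions $[d]\to[h]$, there are $h-s$ weakly decreasing functions $[d]\to[h]$ whose graphs avoid theirs and are pairwise disjoint. For $s=0$, take the constant functions.

For $s>0$, extend one of the given functions to a weakly increasing function $f$ on $[d]$. Restrict each other function $g$ to the points where $g\ne f$, and replace it by $g-\mathbf 1_{g>f}$. This function has values in $[h-1]$, and it is weakly increasing because $f$ and $g$ are. Induction gives $h-s$ weakly decreasing functions $\varphi:[d]\to[h-1]$. The functions $\varphi+\mathbf 1_{\varphi\ge f}$ are again weakly decreasing, and their graphs have the required properties.

Applying this twice, we get weakly decreasing functions $\varphi_i:b\mapsto a$ for $i\le d-s$, avoiding the first family, and $\psi_j:a\mapsto b$ for $j\le d-s'$, avoiding the second. The map $\psi_j\circ\varphi_i$ is weakly increasing on $[d]$, so it has a fixed point $b$. The point $(\varphi_i(b),b)$ lies on both graphs, so it avoids both families. Distinct pairs $(i,j)$ give distinct points.
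\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $N=\dim\ftors A_{m,d}$. We show that
\begin{equation}\label{eq:bound}
N\ge md\left(1-\sqrt{14/m}\right).
\end{equation}
We may assume $N\le md$. By Lemmas~\ref{lem:color} and~\ref{lem:finite}, the forks have a proper coloring with $N$ colors. By Lemma~\ref{lem:forks}, the types occurring in one color class intersect pairwise. So either they have a common element, and we choose one as the \textbf{center} of the class, or they are the three edges of a triangle. Let $N_u$ be the number of classes with center $u$, and put $y_u=\max(d-N_u,0)$.

Identify the forks of type $e=\{u,v\}$ with the grid $[d]^2$. By Lemma~\ref{lem:forks}, a color class $C$ meets this grid in a chain $C_e$ of the product order. Suppose $C$ has center $u$. Let $r(C,e)$ be the difference between the largest and smallest $u$-lengths in $C_e$, or $0$ if $C_e$ is empty. Keep one point of $C_e$ for each $v$-length that occurs, and discard the others. This discards at most $r(C,e)$ points, and leaves the graph of a weakly increasing partial function from $v$-lengths to $u$-lengths.

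By Lemma~\ref{lem:forks}, of two forks in $C$ with different types, the one of larger type has weakly larger $u$-length. Hence $\sum_e r(C,e)\le d-1$. We also discard entirely each class without a center, which has at most $3(2d-1)$ points. In total, at most $6dN\le6md^2$ points are discarded.

In the grid of type $\{u,v\}$, the remaining points lie on $N_u$ graphs in one direction and $N_v$ graphs in the other. By Lemma~\ref{lem:grid}, at least $y_uy_v$ points of this grid were discarded. Accounting for the terms with $v=u$ or $v=u^*$, we obtain
\[
\Bigl(\sum_u y_u\Bigr)^2\le 2md^2+2\sum_{\{u,v\}\in E}y_uy_v\le14md^2.
\]
Since $N\ge\sum_uN_u\ge md-\sum_uy_u$, this proves~\eqref{eq:bound}. For $d=m^2$ we have $2n\le md(1+1/m)$, and the theorem follows by taking $m$ large.
\end{proof}

\section{Concluding remarks}

Our results leave the following questions open.

\begin{question}
What is the supremum of $(\dim\tors A)/n$ over special biserial algebras with finitely many bricks? Example~\ref{ex:five} and Theorem~\ref{thm:upper} place it between $6/5$ and $2$.
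\end{question}

\begin{question}
Which condition replaces that of Theorem~\ref{thm:criterion} when there are nonzero oriented cycles?
\end{question}

\begin{question}
Does every finite non-kissing lattice have a cubic realization in dimension $n$, even when there is no alternating selection?
\end{question}

\end{document}
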